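\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\begin{document}

\title{Higher order spectral shift in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
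Higher order spectral shift functions are constructed for arbitrary pairs of normal operators, and of commuting self-adjoint triples, whose difference lies in a Schatten class. It is shown that they need not exist for commuting quadruples.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Mcal$ be a von Neumann algebra on a separable Hilbert space, with a normal faithful semi-finite trace $\tau$, and let $\mathcal L_p=\Mcal\cap L^p(\Mcal,\tau)$. By a \emph{commuting tuple} we mean a tuple $H=(H_1,\dots,H_d)$ of self-adjoint operators affiliated with $\Mcal$ which have a joint spectral measure. A normal operator is thus a commuting pair. We study Taylor approximations of $f(H+V)$ when $H$ and $H+V$ are commuting tuples and $V_1,\dots,V_d\in\mathcal L_p$. We find all $d$ for which the traces of the remainders of every order $p\geq2$ are given by spectral shift functions.

Let $\Wcal_p$ be the set of functions $f(x)=\int_{\Reals^d}e^{iy\cdot x}\,d\mu_f(y)$ with $\int(1+|y|)^p\,d|\mu_f|<\infty$. The tuples $H+tV$, $0<t<1$, do not commute unless the $V_k$ do. We define $f(H+tV)=\int e^{i(y\cdot H+ty\cdot V)}\,d\mu_f(y)$, as in the Weyl calculus \cite{And}, and put
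\[
R_p(f)=f(H+V)-\sum_{j=0}^{p-1}\frac1{j!}\frac{d^j}{dt^j}\bigg|_{t=0}f(H+tV).
\]
This definition is forced if $R_p(f)$ is to depend linearly and continuously on $\mu_f$ and to be the usual one-variable remainder for every function $f(x)=g(y\cdot x)$. The question is whether there are $\eta_\al\in L^1(\Reals^d)$ such that
\begin{equation}\label{f:tr}
\tau[R_p(f)]=\sum_{|\al|=p}\int_{\Reals^d}\partial^\al f(x)\,\eta_\al(x)\,dx,\qquad f\in\Wcal_p.
\end{equation}

For $d=1$, the formula \eqref{f:tr} is due to Krein \cite{Krein} when $p=1$ and to Koplienko \cite{Kop} when $p=2$. Koplienko's conjecture that it holds for all $p$ was confirmed for Hilbert--Schmidt perturbations in \cite{DS,Sk11} and in general by Potapov, Skripka, and Sukochev \cite{PSS}. For $d>1$, formulas of the first two orders were obtained in \cite{Sk15,CGPU}, and formulas of higher orders for analytic functions and Hilbert--Schmidt perturbations in \cite{CGP}. For a normal trace, those formulas require the whole segment $H+tV$ to consist of commuting tuples. In the case of two normal operators, this means that their difference must be normal as well. The problem of dispensing with such an assumption was posed, for $p=1$, by Aleksandrov, Peller, and Potapov \cite{APP}.

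We solve the corresponding problem in higher orders, and the answer depends on the number of variables. If $d\leq3$, then \eqref{f:tr} holds for every $p\geq2$, with no further assumption on $H$ and $V$, and
\begin{equation}\label{f:bound}
\sum_{|\al|=p}\norm{\eta_\al}_1\leq c_p\sum_{k}\tau(|V_k|^p)
\end{equation}
(see Theorem \ref{thm:main}). In particular, Koplienko's conjecture is true for arbitrary normal operators. If $d\geq4$, then \eqref{f:tr} fails for every $p\geq37$, even with measures in place of the $\eta_\al$ (see Theorem \ref{thm:fail}). A modification of the Taylor polynomial restores the formula for all $d$ and $p\geq 2$. We do not treat $p=1$, and for $d\geq4$ we leave the orders $3\leq p\leq36$ undecided.

The remainder is an iterated integral along the ray from $0$ to $y$. Its symbol averages $\nabla^pf$ over simplices of possibly high codimension, and such averages are too rough to be good multipliers. In Section \ref{sec:paths} we bend the ray at random, which smooths the symbol, and we compute the error by Chen's homotopy formula \cite{Chen}. A bend of size $u$ produces an error carrying the factor $u$. In Section \ref{sec:moi} we obtain the estimates which show that, for $d=3$, its roughness costs only $u^{-1+c}$. The dyadic estimate used there is a relative of the multiplier theorems of \cite{CGPT,DLMV}, and the division into narrow and broad configurations follows the idea of Bourgain and Guth \cite{BG}. The theorems are proved in Section \ref{sec:ssf}.

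\section{Iterated integrals along bent paths}\label{sec:paths}

In this section we rewrite the remainder in the form needed later. We work under the following assumptions.

\begin{hyp}\label{hyp}
Let $p\geq2$ be an integer, and let $H$ and $H+V$ be commuting $d$-tuples with $V_k=V_k^*\in\mathcal L_p$.
\end{hyp}

We write $\norm V_p^p=\sum_k\tau(|V_k|^p)$ and $\norm{\nabla^pf}_\infty=\max_{|\al|=p}\norm{\partial^\al f}_\infty$. The constants $C,c>0$ depend only on $d$, $p$, and the exponents and small parameters involved. The Fourier transform is normalized by $g(\xi)=\int e^{iy\cdot\xi}\hat g(y)\,dy$. Let $E$ be the spectral measure of $H$, and put
\[
\al_y(x)=e^{iy\cdot H}xe^{-iy\cdot H},\qquad T_gx=\int\hat g(y)\,\al_y(x)\,dy .
\]
Thus, $T_g$ multiplies the block $E(da)xE(db)$ by $g(a-b)$.

\begin{lemma}\label{lem:curl}
If $e=E(\Omega)$ with $\Omega$ bounded, then $e[V_k,V_l]e=[H_l,eV_ke]-[H_k,eV_le]$. Consequently, for every Schwartz function $g$,
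\begin{equation}\label{f:curl}
T_g[V_k,V_l]=T_{\xi_lg}V_k-T_{\xi_kg}V_l .
\end{equation}
\end{lemma}

\begin{proof}
For $\phi,\psi$ in the range of $e$, the expression $\langle(H_l+V_l)\phi,(H_k+V_k)\psi\rangle$ is symmetric in $k,l$. Expanding it gives the first identity. The second follows by letting $e\uparrow1$.
\end{proof}

A \emph{path} is a smooth function $M:[0,1]\to\Reals^{d\times d}$ with $M(0)=0$ and $M(1)=I$. Let $\Sigma_n=\{0<s_1<\dots<s_n<1\}$. For $y\in\Reals^d$, put $\gamma(s)=M(s)^Ty$ and
\[
\mathsf a(s)=i\al_{\gamma(s)}\big(\gamma'(s)\cdot V\big),\qquad I_n=\int_{\Sigma_n}\mathsf a(s_1)\cdots\mathsf a(s_n)\,ds,\qquad I_0=1,
\]
\[
R_p^M(f)=f(H+V)-\sum_{n=0}^{p-1}\int I_n\,e^{iy\cdot H}\,d\mu_f(y).
\]
By the Dyson expansion, $R_p^M=R_p$ for $M(s)=sI$.

\begin{lemma}\label{lem:chen}
{\rm(i)} With $W(z)=e^{iz\cdot(H+V)}e^{-iz\cdot H}$,
\[
R_p^M(f)=\int\!\!\int_{\Sigma_p}\mathsf a(s_1)W(\gamma(s_1))^{-1}W(\gamma(s_2))\mathsf a(s_2)\mathsf a(s_3)\cdots\mathsf a(s_p)\,e^{iy\cdot H}\,ds\,d\mu_f(y).
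\]
{\rm(ii)} Let $M_v=(1-v)M_0+vM_1$ and $\mathsf c(s)=\al_{\gamma(s)}\big([\partial_v\gamma(s)\cdot V,\gamma'(s)\cdot V]\big)$. Then $R_p^{M_1}(f)-R_p^{M_0}(f)=-\int_0^1J(f)\,dv$, where
\[
J(f)=\sum_{m=1}^{p-1}\int\!\!\int_{\Sigma_{p-1}}\mathsf a(s_1)\cdots\mathsf a(s_{m-1})\mathsf c(s_m)\mathsf a(s_{m+1})\cdots\mathsf a(s_{p-1})\,e^{iy\cdot H}\,ds\,d\mu_f(y).
\]
\end{lemma}

\begin{proof}
(i) Since both tuples commute, $\frac d{ds}W(\gamma(s))=W(\gamma(s))\mathsf a(s)$ strongly. Hence $W(y)=\sum_nI_n$, and $W(\gamma(s_1))^{-1}W(\gamma(s_2))$ is the analogous series over $[s_1,s_2]$. Inserting the latter into the integral over $\Sigma_p$ gives $\sum_{n\geq p}I_n$.

(ii) In $\mathsf a$, replace $V$ by $eVe$, with $e$ as in Lemma \ref{lem:curl}, and put $\mathsf b=i\al_\gamma(\partial_v\gamma\cdot eVe)$. By that lemma, $\partial_v\mathsf a=\partial_s\mathsf b+e\mathsf ce$. Differentiate $I_n$ in $v$, and integrate each term containing $\partial_s\mathsf b(s_m)$ in $s_m$. Since $\mathsf b(0)=\mathsf b(1)=0$, these terms add up to the sum of the $(n-1)$-fold integrals in which one factor is $[\mathsf b,\mathsf a]$. As $e\uparrow1$, we have $[\mathsf b,\mathsf a]\to-\mathsf c$ and $e\mathsf ce\to\mathsf c$, strongly and boundedly. Therefore, $I_n|_{v=0}^{v=1}=\int_0^1(J_n-J_{n-1})\,dv$, where $J_n$ is the sum of the $n$-fold integrals with one factor $\mathsf c$, and $J_0=0$. Now sum over $n<p$.
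\end{proof}

\begin{defi}\label{def:path}
Fix $0\leq\varphi\in C_c^\infty(-1,1)$ with $\sum_{m\in\mathbb Z}\varphi(\cdot-m)=1$. For an integer $1/u\geq4p$, put
\[
Z_u(s)=u\sum_{m=0}^{1/u}\sum_{k=0}^pq_{m,k}(s)N_{m,k},\qquad q_{m,k}(s)=\varphi(s/u-m)(s/u-m)^k,
\]
with the terms $(m,k)=(0,0)$ and $(1/u,0)$ omitted. The $N_{m,k}$ are independent random $d\times d$ matrices with a fixed smooth even density, whose support is so small that $\norm{Z_u'}\leq1/2$. A \emph{path of mesh $u$} is
\[
M(s)=sI+(1-v)Z_u(s)+vZ_{u/2}(s),\qquad 0\leq v\leq1,
\]
with $Z_u$ and $Z_{u/2}$ independent. It satisfies $\norm{M'-I}\leq1/2$ and $\norm{M-sI}+\norm{\partial_vM}\leq Cu$.
\end{defi}

Let $u_k=2^{-k}/(4p)$, and let $\widetilde R_p(f)$ be the expectation of $R_p^M(f)$ for $M=sI+Z_{u_0}$. Let $J^{(k)}(f)$ be the expectation of $J(f)$ for the path of mesh $u_k$, with $v$ uniformly distributed in $[0,1]$.

\begin{cor}\label{cor:series}
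We have $R_p(f)=\widetilde R_p(f)-\sum_{k\geq0}J^{(k)}(f)$, where the series converges both in $\Mcal$ and in $L^1(\Mcal,\tau)$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:chen} (ii) to consecutive paths $sI+Z_{u_k}$, and then to $sI+Z_{u_k}$ and $sI$. In both cases $J(f)=O(u_k)$ in both norms.
\end{proof}

For $a=(a_1,\dots,a_n)\in(\Reals^d)^n$ we put $a_{n+1}=a_1$ and call $\xi_j=a_j-a_{j+1}$ the \emph{edges} of $a$. Our symbols will be averages of derivatives of $f$ at the point
\[
P=P(s,a)=a_1+\sum_{j=1}^nM(s_j)\xi_j .
\]

\begin{lemma}\label{lem:geom}
Let $M$ be a path of mesh $u$, and fix $v$, $2\leq n\leq p$, and $s\in\Sigma_n$. Then $P=a_1+\sum_js_j\xi_j+u\sum_\iota N_\iota L_\iota$, where at most $C$ of the random matrices occur and $L=(L_\iota)$ is a non-random linear function of $a$ with bounded coefficients. Moreover, the following hold.
\begin{enumerate}
\item If the gaps between $0,s_1,\dots,s_n,1$ are at least $\ep u$, where $\ep\leq1$, then $\max_j|\xi_j|\leq C\ep^{-n}|L|$.
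\item There is a convex combination $P'$ of some of the $a_j$, with coefficients depending only on $s$, such that $|P-P'|\leq Cu|L|$ and the points $a_j$ occurring in $P'$ are within $C|L|$ of each other.
\end{enumerate}
\end{lemma}

\begin{proof}
The components of $L$ are the sums $L_{m,k}=\sum_jq_{m,k}(s_j)\xi_j$ multiplied by $1-v$, and the analogous sums for $u/2$ multiplied by $v/2$. One of these two factors is at least $1/4$. We use only the corresponding family, say the first.

(1) Given $j$, choose $m$ with $\varphi(s_j/u-m)\geq1/2$. Take the Lagrange polynomial in $s/u-m$ which equals $1$ at $s_j$ and vanishes at the other points $s_i$ with $|s_i/u-m|<1$, and also at the endpoint if $m\in\{0,1/u\}$. It expresses $\xi_j$ through the $L_{m,k}$ with coefficients $O(\ep^{-n})$.

(2) Split the points $0,s_1,\dots,s_n,1$ into groups by cutting at every gap longer than $2u$. The points $0$ and $1$ fall into different groups, and no $q_{m,k}$ is nonzero on two groups. Choose a point $s_G$ in every group $G$, taking $0$ or $1$ when possible. On $G$,
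\[
1=\sum_m q_{m,0}\quad(\text{if }0,1\notin G),\qquad s-s_G=u\sum_m\big(q_{m,1}+(m-s_G/u)q_{m,0}\big),
\]
with boundedly many $m$ and bounded coefficients; the omitted functions have coefficient $0$. Hence $\sum_{s_j\in G}(s_j-s_G)\xi_j=O(u|L|)$ for all groups, and $\sum_{s_j\in G}\xi_j=O(|L|)$ for the interior ones. Put $P'=a_1+\sum_Gs_G\sum_{s_j\in G}\xi_j$. Summation by parts shows that $P'$ is a convex combination of the $a_j$ corresponding to the cuts, and two consecutive such points differ by the sum of the edges of an interior group.
\end{proof}

\section{Estimates for multiple operator integrals}\label{sec:moi}

In this section, $n\geq2$, $1<q_j<\infty$, $\sum_{j=1}^n1/q_j=1$, and $x_j\in L^{q_j}(\Mcal,\tau)$ are arbitrary. For commuting tuples $H^{(1)},\dots,H^{(n)}$ and $\Phi(a)=\int e^{i\sum y_j\cdot a_j}\,d\sigma(y)$, with $\sigma$ a finite measure, put
\[
\Lambda_\Phi(x_1,\dots,x_n)=\int\tau\big[e^{iy_1\cdot H^{(1)}}x_1\cdots e^{iy_n\cdot H^{(n)}}x_n\big]\,d\sigma(y).
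\]
If the spectra are finite, this equals $\sum_a\Phi(a)\,\tau[E_1(a_1)x_1\cdots E_n(a_n)x_n]$, where $E_j$ is the spectral measure of $H^{(j)}$. The general case is the limit of this one, obtained by approximating each $H^{(j)}$ by its simple functions. So, in estimates for arbitrary $x_j$, we may assume that the spectra are finite. Passing to $\Mcal\otimes M_n$, to $\bigoplus H^{(j)}$, and to $x_j\otimes e_{j,j+1}$, we may also assume that all $E_j$ equal one measure $E$.

Let $\norm\Phi_\pi$ be the supremum, over finite sets $S\subset\Reals^d$, of the norm of $\Phi|_{S^n}$ in the $n$-fold projective tensor power of $\ell^\infty(S)$. This norm is submultiplicative, is at most $\norm\sigma$, and does not increase under substitutions in the individual variables. If $\Phi_k$ is supported in $\Omega_k^n$, with disjoint $\Omega_k$, then $\norm{\sum\Phi_k}_\pi\leq\sup\norm{\Phi_k}_\pi$, as is seen by inserting random signs.

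\subsection{A dyadic estimate}

Let $\Mcal_0\subset\dots\subset\Mcal_m\subset\Mcal$ be von Neumann subalgebras with $\tau$-preserving conditional expectations $\Ecal_k$, and let $D_k=\Ecal_k-\Ecal_{k-1}$. We use two known facts. First \cite{JX}, for $2\leq q<\infty$ the norm $\norm{\sum z_k}_q$ of a sum of martingale differences is equivalent to
\[
\Big(\sum\norm{z_k}_q^q\Big)^{1/q}+\Big\Vert\Big(\sum\Ecal_{k-1}z_k^*z_k\Big)^{1/2}\Big\Vert_q+\Big\Vert\Big(\sum\Ecal_{k-1}z_kz_k^*\Big)^{1/2}\Big\Vert_q .
\]
Second, by the noncommutative Stein and Khintchine inequalities \cite{PX,LP}, for $1<q<\infty$, arbitrary $z_k$, and independent random signs $r_k$,
\begin{equation}\label{f:stein}
\Ex\Big\Vert\sum r_k\Ecal_{k-1}z_k\Big\Vert_q\leq C\,\Ex\Big\Vert\sum r_kz_k\Big\Vert_q .
\end{equation}
The constants depend only on $q$. The semi-finite case reduces to the finite one by compression with $\tau$-finite projections of $\Mcal_0$.

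\begin{lemma}\label{lem:mart}
If $\phi_{j,k}$ are contractions in the center of $\Mcal_{k-1}$, then
\[
\bigg|\sum_{k=1}^m\bigg(\tau\Big[\prod_{j=1}^n\phi_{j,k}\Ecal_kx_j\Big]-\tau\Big[\prod_{j=1}^n\phi_{j,k}\Ecal_{k-1}x_j\Big]\bigg)\bigg|\leq C\prod_j\norm{x_j}_{q_j}.
\]
\end{lemma}

\begin{proof}
Multiplying $z_k$ on either side by a central contraction $\phi_k$ of $\Mcal_{k-1}$ increases none of the three terms in the first fact. With duality, this shows that $x\mapsto\sum\phi_kD_kx$ is bounded on $L^q$ for $1<q<\infty$. In particular, so is $S_r=\sum r_kD_k$.

Next, if $1/q=1/q'+1/q''<1$ with $q',q''<\infty$, then
\begin{equation}\label{f:para}
\Big\Vert\sum_kD_kz\,\Ecal_{k-1}w\Big\Vert_q\leq C\norm z_{q'}\norm w_{q''}.
\end{equation}
Indeed,
\[
\Ex\,S_r\big((S_rz)w\big)=\sum_kD_k\big((D_kz)w\big)=\sum_kD_kz\,\Ecal_{k-1}w+\sum_k(1-\Ecal_{k-1})(D_kz\,D_kw).
\]
The last sum consists of martingale differences. By the boundedness of $S_r$ and \eqref{f:stein}, its norm is at most $C\,\Ex\norm{\sum r_kD_kz\,D_kw}_q$, and $\sum r_kD_kz\,D_kw=\Ex_{r'}(S_{rr'}z)(S_{r'}w)$.

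Now substitute $\Ecal_k=\Ecal_{k-1}+D_k$ in the statement. Terms with exactly one $D_k$ have trace zero. In any other term, cut the cyclic product into $l\geq2$ blocks, each starting at a factor $D_kx_j$. The $\phi_{j,k}$ commute with the factors $\Ecal_{k-1}x_i$, so they can be collected in front of the blocks. By the first paragraph and repeated use of \eqref{f:para}, the $i$th block equals $D_kz_i$, where the $L^q$-norm of $z_i$, for the H\"older exponent $q>1$ of the block, is at most $C$ times the product of the norms of its $x_j$. Finally, with independent sequences of signs $r^1,\dots,r^l$,
\[
\sum_k\tau[D_kz_1\cdots D_kz_l]=\Ex\,\tau\big[(S_{r^1r^2}z_1)(S_{r^2r^3}z_2)\cdots(S_{r^lr^1}z_l)\big].\qedhere
\]
\end{proof}

\begin{prop}\label{prop:dyadic}
Let $Q$ run over a finite subset of a dyadic grid in $\Reals^d$, and let $\ell(Q)$ be the side of $Q$. Suppose that $\Phi_Q$ is smooth, compactly supported in $Q^n$, and vanishes when $a_1=\dots=a_n$. Suppose also that $\norm{\Phi_Q}_\pi\leq K$ and $\ell(Q)\norm{\partial\Phi_Q}_\pi\leq K'$ for all first order partial derivatives. Then
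\[
\big|\Lambda_{\sum\Phi_Q}(x_1,\dots,x_n)\big|\leq CK\log(2+K'/K)\prod_j\norm{x_j}_{q_j}.
\]
\end{prop}

\begin{proof}
Assume first that functions $\Psi_Q$, with $\norm{\Psi_Q}_\pi\leq1$, are supported in $Q^n$, are constant on products of the subcubes of side $2^{-l}\ell(Q)$, and vanish when all $a_j$ lie in one such subcube. Split the cubes into $l$ classes according to $\log_2\ell(Q)$ modulo $l$. For one class, let $\Ecal_kx=\sum E(Q)xE(Q)$, summed over all cubes of its $k$th generation. By convexity, we may take each $\Psi_Q$ to be an elementary tensor times the indicator of the configurations in $Q^n$ that do not lie in one subcube. The form then coincides with the one in Lemma \ref{lem:mart}. Hence $\norm{\Lambda_{\sum\Psi_Q}}\leq Cl$.

Let $\Phi_Q^l$ be obtained from $\Phi_Q$ by moving each variable to the corner of its cube of side $2^{-l}\ell(Q)$. Then $\Vert\Phi^l_Q\Vert_\pi\leq K$, and integration of the gradient along segments gives $\Vert\Phi_Q^l-\Phi_Q^{l-1}\Vert_\pi\leq C2^{-l}K'$. Apply the first paragraph to the terms of $\Phi_Q=\Phi_Q^{l_0}+\sum_{l>l_0}(\Phi_Q^l-\Phi_Q^{l-1})$, with $l_0=\lceil\log_2(2+K'/K)\rceil$.
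\end{proof}

\subsection{Localization and high frequencies}\label{sub:loc}

For $n\leq p$, a \emph{symbol of mesh $u$} is a function
\begin{equation}\label{f:symbol}
\Phi_f(a)=\Ex\int_{\Sigma_n}w_1(s_1)\cdots w_n(s_n)\,\partial^\al f(P(s,a))\,ds,\qquad|\al|=p.
\end{equation}
Here $M$ is a path of mesh $u$, with $v$ either fixed or uniformly distributed, and each $w_j$ is an entry of $M'$, possibly multiplied by an entry of $u^{-1}\partial_vM$.

Fix a smooth function $\chi$ on $\Reals^d$, equal to $1$ near $0$ and with small support, and put $\Theta_\nu(a)=\prod_j\chi(2^{-\nu}\xi_j)$. Consider the $2^d$ dyadic grids
\[
\big\{2^\nu\big([0,1)^d+m+(-1)^\nu t\big):\nu\in\mathbb Z,\ m\in\mathbb Z^d\big\},\qquad t\in\{0,1/3\}^d.
\]
Every point is at distance at least $2^\nu/6$ from the boundary of one of the cubes of side $2^\nu$ containing it. So these cubes carry a partition of unity $\{\zeta_Q\}$, uniformly smooth at scale $2^\nu$, with $\zeta_Q$ supported at distance at least $2^\nu/7$ from the complement of $Q$. Put
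\[
\Theta_Q(a)=\zeta_Q(a_1)\big(\Theta_\nu(a)-\Theta_{\nu-1}(a)\big),\qquad\ell(Q)=2^\nu.
\]
On the support of $\Theta_Q$, the points $a_j$ and $P$ stay at distance at least $\ell(Q)/8$ from the complement of $Q$. Since $\sum\xi_j=0$, at least two edges there are \emph{long}, that is, of length at least $c\,\ell(Q)$.

Subtract from $f$ its averaged Taylor polynomial of degree $p-1$ on $Q$, and multiply by a smooth cutoff to $Q$. This gives a function $f_Q$, linear in $f$, with $\Theta_Q\Phi_f=\Theta_Q\Phi_{f_Q}$ and
\[
\norm{\nabla^pf_Q}_\infty\leq C\norm{\nabla^pf}_\infty,\qquad\norm{\nabla^pf_Q}_2\leq C\norm{\nabla^pf}_{L^2(Q)}.
\]
Let $f_Q=\sum_{\la=1,2,4,\dots}f_{Q,\la}$ be its Littlewood--Paley decomposition, where $f_{Q,\la}$ has frequencies $|y|\ell(Q)\in[\la/2,2\la]$ if $\la>1$, and $|y|\ell(Q)\leq2$ if $\la=1$. For a finite family $\Fcal$ of cubes, put
\[
\Lambda^\la=\sum_{Q\in\Fcal}\Lambda_{\Theta_Q\Phi_{f_{Q,\la}}}.
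\]
When estimating a single symbol, we normalize $\ell(Q)=1$ and $\norm{\nabla^pf}_\infty=1$. Then $h=\partial^\al f_{Q,\la}$ satisfies
\begin{equation}\label{f:h}
\norm h_\infty+\norm h_2\leq C,\qquad\Vert\hat h\Vert_1\leq C\la^{d/2}.
\end{equation}

\begin{prop}\label{prop:high}
Let $\norm{\nabla^pf}_\infty\leq1$ and $\ep>0$. Uniformly in $\Fcal$ and $u$, the norm of the multilinear form $\Lambda^\la$ is at most $C\la^{d/2}\log(2\la)$. If $\la\geq u^{-1-\ep}$, it is at most $Cu^{1-d/2}\la^{-c}$.
\end{prop}

\begin{proof}
By \eqref{f:h}, the symbol $\Theta_Q\Phi_{f_{Q,\la}}$ has $\pi$-norm $O(\la^{d/2})$, and its gradient has $\pi$-norm $O(\la^{d/2+1})$. Proposition \ref{prop:dyadic}, applied to each grid, gives the first claim. It also reduces the second to a bound $Cu^{1-d/2}\la^{-c}$ for the $\pi$-norm.

Fix $s$, $v$, and a small $\beta>0$, and put $R=\la^{\beta-1}/u$. Let $L$ be as in Lemma \ref{lem:geom}, and let $\chi_0$ be a smooth cutoff equal to $1$ on the unit ball. The weight $w=\prod w_j$ is a polynomial with bounded coefficients in boundedly many of the matrices $N_\iota$. Since their density is smooth,
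\[
\Ex\big[w\,e^{iu\,y\cdot\sum N_\iota L_\iota}\big]=O\big((u|y||L|)^{-k}\big)\quad\text{for every }k,
\]
and the same holds for the derivatives in $a$, at the cost of powers of $\la$. Therefore, $(1-\chi_0(L/R))\,\Theta_Q\,\Ex[w\,h(P)]$ is $O(\la^{-1})$ in every $C^k$-norm, and hence in the $\pi$-norm.

It remains to estimate $\chi_0(L/R)\,\Theta_Q\,h(P)$ for fixed matrices. By Lemma \ref{lem:geom} (1), it vanishes unless $s$ lies in a set of measure at most $CuR^{1/n}$. (If $R\geq c$, then $\la$ and $1/u$ are bounded and this is trivial.) By Lemma \ref{lem:geom} (2), on its support $z=P-P'$ is $O(\la^{\beta-1})$. Since $h$ is band-limited, there is a Schwartz function $\psi$ with
\[
h(P)=\int h(P'+z')\,\la^d\psi(\la(z-z'))\,dz'.
\]
After a cutoff to $|z|\leq C\la^{\beta-1}$, the Fourier algebra norms of $z\mapsto\la^d\psi(\la(z-z'))$ have integral $O(\la^{\beta d})$ in $z'$. The variables occurring in $P'$ are within $CR$ of each other, so we can localize them all to cubes of side $CR$, which form boundedly many disjoint families. On each cube, $h(\cdot+z')$ agrees with a function of Fourier algebra norm $O((R\la)^{d/2})$. So the $\pi$-norm is $O(\la^{3\beta d/2}u^{-d/2})$.

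Integration in $s$ gives the bound $Cu^{1-d/2}\la^{3\beta d/2}R^{1/n}$. Since $R\leq\la^{\beta-\ep/(1+\ep)}$, it suffices to take $\beta$ small.
\end{proof}

\subsection{A single scale in dimension three}

For $d=3$, the trivial bound for one cube is $\la^{3/2}$. We need an exponent smaller than $1$. We write $\mu_t(x)$ for the generalized singular values of $x$ \cite{FK}.

\begin{prop}\label{prop:single}
Let $d=3$, and let either $n=2$ and $q_1=q_2=2$, or $n\geq3$ and all $q_j>2$. Let $M$ be a non-random path with $\norm{M'-I}\leq1/2$ and $\norm{M-sI}\leq C\la^{-1/2}$, and let $|w_j|\leq1$. Let $\norm h_\infty+\norm h_2\leq1$, with $\hat h$ supported in $|y|\leq2\la$. Let $\Theta$ have bounded derivatives of all orders and be supported in $Q^n\cap\{|\xi_i|,|\xi_j|\geq c\}$, where $Q$ is a unit cube and $i\neq j$. Then, for some $c_0>0$, the symbol $\Phi=\Theta\int_{\Sigma_n}\prod_kw_k(s_k)\,h(P)\,ds$ satisfies
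\[
|\Lambda_\Phi(x_1,\dots,x_n)|\leq C\la^{1-c_0}\prod_k\norm{x_k}_{q_k}.
\]
\end{prop}

\begin{proof}
If $n=2$, then $\norm{\Lambda_\Phi}\leq\sup|\Phi|$. Let $n\geq3$ and $\la\geq2$.

Smooth the indicator of each inequality $s_k<s_{k+1}$ at scale $\la^{-2}$. By \eqref{f:h}, this changes the form by $O(\la^{-1/2})$. The smoothed indicator is a superposition of the functions $e^{it(s_{k+1}-s_k)}$ with total mass $O(\log\la)$. So, at the cost of a power of $\log\la$, we may replace $\Sigma_n$ by $[0,1]^n$, with new weights $w_k$.

We first prove two estimates for $\norm{x_k}_\infty\leq1$:
\begin{align}
|\Lambda_\Phi|&\leq C\la(\log\la)^C\norm{x_k}_2\norm{x_{k'}}_2\quad\text{for all }k\neq k',\label{f:any}\\
|\Lambda_\Phi|&\leq C\la^{1-c}\max_k\norm{x_k}_2^2.\label{f:max}
\end{align}
For this, compress all $x_k$ by $E(Q)$, apply to $x_i$ and $x_j$ a smooth multiplier $T_g$ which removes the short edges, and expand $\Theta$ in a Fourier integral. These operations are bounded on every $L^q$. They reduce the form to
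\[
\int\hat h(y)G(y)\,dy,\qquad G(y)=\tau\big[X_1(y)\cdots X_n(y)e^{iy\cdot H}\big],
\]
where $X_k(y)=\int_0^1w_k(s)\,\al_{M(s)^Ty}(x_k)\,ds$, and where $x_i,x_j$ have only blocks with $|a-b|\geq c$. Fix $\omega\geq0$ with $\omega\geq1$ on $|y|\leq8\la$, $\int\omega\leq C\la^3$, and $\hat\omega$ supported in the ball of radius $1/\la$.

\emph{Proof of \eqref{f:any}.} Decompose each $x_m$ smoothly into $O(\log\la)$ pieces with blocks $|a-b|\asymp\rho_m$, where $1/\la\leq\rho_m\leq C$; the lowest piece has blocks $|a-b|\leq2/\la$. Fix one piece for each $m$. We may assume that the cyclic arc from $k$ to $i$ does not contain $k'$. Move $e^{iy\cdot H}$ out of this arc, which only adds $I$ to some of the matrices $M(s)$. For $m$ on the arc, put $\Xi_m=X_k\cdots X_m$ and $r_m=\max(\rho_k,\dots,\rho_m)$. We claim that
\begin{equation}\label{f:grow}
\int\norm{\Xi_m(y)}_2^2\,\omega(y)\,dy\leq C\la^3(\la r_m)^{-1}\norm{x_k}_2^2 .
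\end{equation}
The induction step is trivial if $\rho_m\leq Cr_{m-1}$. Otherwise, put $Y_s(y)=\Xi_{m-1}(y)\,\al_{M(s)^Ty}(x_m)$. A nonzero block $E(a)Y_s(y)E(b)$ has $|a-b|\geq c\rho_m$, and as a function of $y$ its frequencies lie within $Cr_{m-1}$ of $M(s)(a-b)$. Since $|(M(s)-M(s'))\xi|\geq|s-s'||\xi|/2$, the functions $Y_s$ and $Y_{s'}$ are orthogonal in $L^2(\omega\,dy;L^2(\Mcal))$ once $|s-s'|\geq Cr_{m-1}/\rho_m$. Thus, the integral of $\norm{\Xi_m}_2^2\,\omega$ is at most $Cr_{m-1}/\rho_m$ times that of $\norm{\Xi_{m-1}}_2^2\,\omega$. The first step is the same, with $\Xi_{k-1}=1$ and $r_{k-1}=1/\la$. This proves \eqref{f:grow}. Since $r_i\geq c$, we obtain
\begin{equation}\label{f:G}
\norm G_{L^2(\omega)}\leq C\la(\log\la)^C\norm{x_k}_2\norm{x_{k'}}_2,
\end{equation}
and \eqref{f:any} follows from the Cauchy--Schwarz inequality.

\emph{Proof of \eqref{f:max}.} Put $\rho=\la^{-1/(24n)}$ and partition $Q$ into cubes of side about $\rho$. Take a maximal $\rho$-separated family of lines $l$ meeting $Q$. Assign every pair of small cubes which can contain the ends of $\xi_i$ to one line passing within $C\rho$ of both. This gives an orthogonal decomposition $x_i=\sum_lx_i^l$. Let $\Omega_l$ be the union of the small cubes within $C_1\rho$ of $l$, where $C_1$ is large. Call a configuration \emph{narrow} if all its points lie in $\Omega_l$, for the line $l$ assigned to $(a_i,a_{i+1})$, and \emph{broad} otherwise.

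For the narrow configurations belonging to $l$, the point $P$ lies in a tube of length $C$ and radius $C\rho$. So we may multiply $h$ by a smooth cutoff to that tube. The product has $L^2$-norm $O(\rho)$, and its Fourier transform has integral $O(1)$ over $|y|>8\la$. By \eqref{f:G}, the contribution of $l$ is at most
\[
C\rho\la(\log\la)^C\Vert x_i^l\Vert_2\norm{E(\Omega_l)x_jE(\Omega_l)}_2.
\]
The two ends of a long edge lie in boundedly many $\Omega_l$. Hence the sum over $l$ is at most $C\rho\la(\log\la)^C\norm{x_i}_2\norm{x_j}_2$.

The broad configurations fill at most $C\rho^{-3n}$ products of small cubes. If $C_1$ is large, then for each such product there is $k$ with $|\xi_i\wedge\xi_k|\geq c\rho$ throughout it. For such edges, consider the set of $(s,s',t,t')$ with
\[
\big|(M(s)-M(s'))\xi_i+(M(t)-M(t'))\xi_k\big|\leq1/\la.
\]
On this set $|t-t'|\leq C\la^{-1/2}/\rho$, and, given the other variables, $s'$ ranges over an interval of length $C/\la$. So the set has measure $O(\la^{-3/2}/\rho)$. Expanding in blocks, we obtain
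\[
\int\norm{X_i(y)}_2^2\norm{X_k(y)}_2^2\,\omega(y)\,dy\leq C\la^{3/2}\rho^{-1}\norm{x_i}_2^2\norm{x_k}_2^2 .
\]
The broad configurations therefore contribute at most $C\rho^{-3n-1}\la^{3/4}\max\norm{x_k}_2^2$, which proves \eqref{f:max}.

Finally, cut $|x_k|$ spectrally to write $x_k=\sum_{m\in\mathbb Z}\mu_{2^m}(x_k)\,x_{k,m}$, with $\norm{x_{k,m}}_\infty\leq1$ and $\norm{x_{k,m}}_2^2\leq2^{m+1}$. For indices $m_1,\dots,m_n$, let $\Delta=\max m_k-\min m_k$. Apply \eqref{f:any} to the two smallest indices and use that all $q_k>2$. Together with \eqref{f:max}, this bounds $|\Lambda_\Phi(x_{1,m_1},\dots,x_{n,m_n})|$ by
\[
C\min\big(\la(\log\la)^C2^{-c\Delta},\ \la^{1-c}2^{\Delta}\big)\prod_k2^{m_k/q_k}\leq C\la^{1-c_0}2^{-c_0\Delta}\prod_k2^{m_k/q_k}.
\]
Since $\sum_m2^m\mu_{2^m}(x)^q\leq2\norm x_q^q$, H\"older's inequality completes the proof.
\end{proof}

\section{Existence and non-existence of the spectral shift functions}\label{sec:ssf}

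\begin{thm}\label{thm:main}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item If $d\leq3$, or if $p=2$, then there exist $\eta_\al\in L^1(\Reals^d)$, $|\al|=p$, which satisfy \eqref{f:tr} and \eqref{f:bound}, with a constant depending only on $p$ and $d$.
\item For every $d$, the same is true with $\widetilde R_p(f)$ in place of $R_p(f)$.
\end{enumerate}
\end{thm}

\begin{remark}
For $d=1$, this is the theorem of \cite{PSS}. For $d>1$, the $\eta_\al$ are not unique. However, applying \eqref{f:tr} to $f(x)=g(\theta\cdot x)$, with $|\theta|=1$, shows that $\sum_\al\theta^\al\int_{\theta\cdot x=t}\eta_\al$ is the spectral shift function of order $p$ of the pair $\theta\cdot H$, $\theta\cdot(H+V)$. The operator $f(H+V)-\widetilde R_p(f)$ is a polynomial in $V$ of degree less than $p$, whose coefficients depend only on $H$ and $f$. By Corollary \ref{cor:series}, it is the Taylor polynomial when the $V_k$ commute.
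\end{remark}

For a linear functional $F$ on $\Wcal_p$, put $\norm F_*=\sup\{|F(f)|:\norm{\nabla^pf}_\infty\leq1\}$. Let $\mathcal X$ be the set of functionals given by the right hand side of \eqref{f:tr} with $\eta_\al\in L^1$.

\begin{lemma}\label{lem:X}
Every $F\in\mathcal X$ has a representation with $\sum\norm{\eta_\al}_1\leq C\norm F_*$. In particular, $\mathcal X$ is closed under $\norm\cdot_*$-limits.
\end{lemma}

\begin{proof}
By the Hahn--Banach theorem, the infimum of $\sum\norm{\eta_\al}_1$ is the supremum of $|\sum\int h_\al\eta_\al|$ over the $h=(h_\al)$ of norm at most $1$ in the weak$^*$ closure of $\{\nabla^pf:f\in\Wcal_p\}$. Such an $h$ satisfies the compatibility conditions for $p$th derivatives, so $h=\nabla^pf_0$ for some $f_0\in W^{p,\infty}_{\rm loc}$. Mollifying $f_0$ and cutting it off on large balls gives $f_m\in C_c^\infty$ with $\norm{\nabla^pf_m}_\infty\leq C$ and $\nabla^pf_m\to h$ almost everywhere.
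\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Expand the products in Lemma \ref{lem:chen} in coordinates. Then $\tau[\widetilde R_p(f)]$ is a sum of boundedly many forms $\Lambda_{\Phi_f}(V_{k_1},\dots,V_{k_p})$ with symbols of mesh $u_0$, where $H^{(2)}=H+V$ and the other tuples equal $H$. For $p\geq3$, the trace $\tau[J^{(k)}(f)]$ is $u_k$ times a linear combination, with bounded coefficients, of boundedly many forms with $n=p-1$ and symbols of mesh $u_k$. In these forms all tuples equal $H$, one argument is a commutator $[V_l,V_m]\in L^{p/2}$, and the other arguments are components of $V$.

\emph{Step 1: each of these forms belongs to $\mathcal X$.} Put
\[
T_\nu x_j=\int\widehat{\chi(2^{-\nu}\cdot)}(y)\,e^{iy\cdot H^{(j)}}x_je^{-iy\cdot H^{(j+1)}}\,dy,\qquad H^{(n+1)}=H^{(1)}.
\]
Then $\Lambda_{\Theta_\nu\Phi_f}(x)=\Lambda_{\Phi_f}(T_\nu x)$, and $T_\nu x_j\to x_j$ in $L^{q_j}$ as $\nu\to\infty$. As $\nu\to-\infty$, the elements $T_\nu x_j$ converge in $L^{q_j}$ by the mean ergodic theorem. For one argument $x_{j_0}$, the limit is $0$, because $\norm{T_\nu x_{j_0}}_\infty=O(2^\nu)$. For the commutator this follows from \eqref{f:curl}. For $V_k$ standing between $H$ and $H+V$, it follows by parts from
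\[
e^{iy\cdot H}V_ke^{-iy\cdot(H+V)}=i\partial_{y_k}\big(e^{iy\cdot H}e^{-iy\cdot(H+V)}\big).
\]
Hence the form is the limit of $\sum_\la\Lambda^\la$ as $\Fcal$ exhausts the cubes.

By Proposition \ref{prop:high}, for fixed $u$ the series in $\la$ converges in $\norm\cdot_*$ and is a bounded multilinear function of the $x_j$, uniformly in $\Fcal$. The limit in $\Fcal$ also exists in $\norm\cdot_*$. Indeed, very small cubes involve $x_{j_0}$ only through $T_\nu x_{j_0}$, with $\nu$ very negative. Very large cubes give zero on $(T_\nu x_j)_j$ for fixed $\nu$. Distant cubes of a given size give zero when $x_1$ is replaced by $E(\Omega)x_1$, with $\Omega$ bounded.

Finally, each term $\Lambda_{\Theta_Q\Phi_{f_{Q,\la}}}$ is bounded by a multiple of $\norm{\nabla^pf}_{L^2(Q)}$, so it belongs to $\mathcal X$. By Lemma \ref{lem:X}, so does the form. For $\widetilde R_p$ the mesh $u_0$ is fixed, and this proves (2).

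\emph{Step 2: $p=2$.} Here $\tau[J^{(k)}(f)]$ is an integral of
\[
\sum_{l,m}\Ex\big[(\partial_v\gamma)_l\gamma_m'\big]\,\tau\big[[V_l,V_m]e^{iy\cdot H}\big].
\]
The random matrices are independent and centered, so the expectation is symmetric in $l,m$ and the sum vanishes. Thus, $\tau[R_2(f)]=\tau[\widetilde R_2(f)]$.

\emph{Step 3: $p\geq3$ and $d\leq 3$.} Appending zero operators, and afterwards integrating out the extra variables, we may assume that $d=3$. By Corollary \ref{cor:series}, Lemma \ref{lem:X}, and Step 1, it suffices to prove
\begin{equation}\label{f:goal}
\norm{\tau[J^{(k)}(\cdot)]}_*\leq Cu^c\norm V_p^p,\qquad u=u_k.
\end{equation}
Let $\norm{\nabla^pf}_\infty\leq1$. Let $c_0<1/2$ be admissible in Proposition \ref{prop:single} for the finitely many tuples of exponents used below, and choose $0<\ep<1$ with $(1+\ep)(1-c_0)<1$. By Proposition \ref{prop:high}, the frequencies $\la=1$ and $\la\geq u^{-1-\ep}$ contribute $O(u^{1/2}\norm V_p^p)$ to \eqref{f:goal}. We will show that each remaining $\la$ contributes $O(u\la^{1-c_0}\norm V_p^p)$, uniformly in $\Fcal$, which implies \eqref{f:goal}. We fix $v$ and the random matrices, and note that $u\leq\la^{-1/2}$.

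Split $\Theta_Q$ smoothly into boundedly many parts, on each of which two specified edges $\xi_i,\xi_j$ are long. We may assume that the $i$th argument is not the commutator. Write $\xi$ for $\xi_i$, with coordinates $\xi^1,\xi^2,\xi^3$, and decompose that argument, as a vector, blockwise:
\[
V_m=\xi^m\sum_l\frac{\xi^l}{|\xi|^2}V_l+\sum_l\frac{\xi^l}{|\xi|^2}\big(\xi^lV_m-\xi^mV_l\big).
\]

Consider the first summand. The $i$th factor $\gamma'(s_i)\cdot V$ contributes the derivative
\[
\sum_{l,m}M'_{lm}(s_i)\,\xi^m\,\partial_lg(P)=\frac{\partial}{\partial s_i}g(P),
\]
where $g$ is a derivative of $f_{Q,\la}$ of order $p-1$. The other weights do not depend on $s_i$, so the integration in $s_i$ leaves two boundary values of $g(P)$. For $\ell(Q)=1$ we have $\norm{\hat g}_1\leq C\la^{1/2}$. By Proposition \ref{prop:dyadic}, the first summand contributes $O(u\la^{1/2}\log(2\la)\norm V_p^p)$.

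Consider the second summand, for the cubes of side $\delta$. Let $y_1$ be this summand, multiplied by a smooth cutoff to $|\xi|\asymp\delta$. Let $\delta y_2$ be the commutator, multiplied by a smooth cutoff to edges of length at most $C\delta$. By \eqref{f:curl}, each of $y_1,y_2$ is a sum of terms $T_gV_l$, and also a sum of terms $\delta^{-1}T_g[V_l,V_m]$, with $\norm{\hat g}_1\leq C$. Put
\[
\mathsf v(t)=\Big(\frac1t\int_0^t\sum_l\mu_r(V_l)^2\,dr\Big)^{1/2}.
\]
By Hardy's inequality, $\norm{\mathsf v}_p\leq C\norm V_p$. We use the facts that $x\mapsto\int_0^t\mu_r(x)\,dr$ is a unitarily invariant norm and that $\mu_{2t}(xx')\leq\mu_t(x)\mu_t(x')$ \cite{FK}. They give
\[
\mu_t(y_1)+\mu_t(y_2)\leq C\min\big(\mathsf v(t),\mathsf v(t)^2/\delta\big).
\]
Summing two geometric series over the dyadic $\delta$, we obtain
\begin{equation}\label{f:sum}
\sum_\delta\delta^{p-q}\norm x_q^q\leq C\norm V_p^p
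\end{equation}
for $x=y_1,y_2$ and $p/2<q<p$. Split each of the other $p-3$ arguments $V_l$ into its spectral parts $|V_l|>\delta$ and $|V_l|\leq\delta$. These parts satisfy \eqref{f:sum} for $q<p$ and $q>p$, respectively.

In each resulting term, take the exponents of the latter arguments slightly below or above $p$. Give $y_1$ and $y_2$ the common exponent for which $\sum1/q_j=1$. It equals $2$ if $p=3$, and is close to $2p/3>2$ otherwise. Apply Proposition \ref{prop:single} to the arguments $E(Q)x_jE(Q)$, and sum over the cubes of side $\delta$ in each grid by H\"older's inequality. Since $\sum_j(p/q_j-1)=p-n=1$, this gives the bound
\[
Cu\la^{1-c_0}\,\delta\prod_j\norm{x_j}_{q_j}=Cu\la^{1-c_0}\prod_j\delta^{p/q_j-1}\norm{x_j}_{q_j}.
\]
By H\"older's inequality and \eqref{f:sum}, the sum over $\delta$ is $O(u\la^{1-c_0}\norm V_p^p)$.
\end{proof}

We conclude by showing that the restriction on $d$ cannot be relaxed.

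\begin{thm}\label{thm:fail}
Let $d\geq4$ and $p\geq37$. There exist bounded commuting $d$-tuples $H$ and $H+V$, with all $V_k$ in the Schatten $p$-class, for which no finite measures $\nu_\al$ satisfy
\[
\Tr[R_p(f)]=\sum_{|\al|=p}\int\partial^\al f\,d\nu_\al\quad\text{for all }f\in C_c^\infty(\Reals^d).
\]
\end{thm}

\begin{proof}
It suffices to treat $d=4$. We will show that there is no constant $C_0$ such that
\begin{equation}\label{f:false}
|\Tr[R_p(f)]|\leq C_0\norm{\nabla^pf}_\infty
\end{equation}
whenever $V$ has finite rank, $\norm V_p\leq C$, and the spectra and the support of $f$ lie in a fixed ball. This is enough. We then choose examples for which the ratio in \eqref{f:false} exceeds $m2^{mp}$, dilate the $m$th by $2^{-m}$, translate them into disjoint balls of a bounded region, and take the direct sum. By Lemma \ref{lem:chen} (i) with $M=sI$, a summand contributes nothing to $R_p(f)$ when $f$ is supported off its ball.

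\emph{Step 1: the operators.} Write the points of $\Reals^4$ as $(x,r)$ with $x\in\Reals^3$. Let $K$ be a large integer, $\la=K^{5/3}$, and $\rho=K/\la$. Let $\mathcal S$ be the set of the $K^3$ pairs $S=(\theta,j)$, where $\theta=(1,\theta_2,\theta_3)$ and $K\theta_2,K\theta_3,j\in\{0,\dots,K-1\}$. Choose independent points $c_S$, uniformly distributed in the slabs
\[
\{c\in\Reals^3:\ j\leq K\theta\cdot c\leq j+1,\ 0\leq c_2,c_3\leq1\}.
\]
Note that $|c_S|<3$. Let $B\subset\Reals^3$ be the ball $|b|<5$, and let $0\leq\omega\in C_c^\infty(B)$ be a unit vector of $L^2(B)$, positive for $|b|\leq4$. On
\[
\mathbb Ce_0\oplus L^2(B)\oplus\ell^2(\mathcal S)\oplus\ell^2(\mathcal S),
\]
let $H$ act by multiplication by $0$, $\rho(b,1)$, $(c_S,1)$, and $(c_S,1)$, respectively.

For operators $Y,Y':\ell^2(\mathcal S)\to L^2(B)$ with columns $Y_S,Y'_S$, put
\[
\mathsf Q_f(Y,Y')=\sum_S\iint\Psi_f(b,b',c_S)\,\omega(b)\omega(b')\,Y_S(b)\overline{Y'_S(b')}\,db\,db',
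\]
\[
\Psi_f(b,b',c)=\int\frac{(1-t_1-t_2-t_3)^{p-5}}{(p-5)!}\,\partial_1^{p-1}f\big(t_1\rho(b,1)+t_2\rho(b',1)+t_3(c,1)\big)\,dt,
\]
the last integral being taken over $t_i\geq0$, $t_1+t_2+t_3\leq1$.

\emph{Step 2: a consequence of \eqref{f:false}.} We claim that
\begin{equation}\label{f:Q}
|\mathsf Q_f(Y,Y')|\leq CC_0K^{12/p}\norm{\nabla^pf}_\infty
\end{equation}
if $f$ is supported in $1/4<r<3/4$ and $Y,Y'$ are contractions with ranges orthogonal to $\omega$. By polarization, we may assume that $Y=Y'$.

Let $\Pi$ be the projection onto the first copy of $\ell^2(\mathcal S)$. Let $X$ be the partial isometry with initial projection $\Pi$ given by $z\mapsto Yz\oplus(1-Y^*Y)^{1/2}z$, with the second summand in the second copy. For $\vartheta\in\Reals$ and $0\leq s,\ep\leq K^{-3/p}$, put
\[
U=e^{\vartheta(\omega e_0^*-e_0\omega^*)}\,e^{\ep(X-X^*)},\qquad D=e_0e_0^*+s\Pi.
\]
For $0\leq t\leq1$, define $H+V=U(H_1+tD,H_2,H_3,H_4)U^*$. This tuple commutes, $V$ has finite rank, and $\norm V_p\leq C$.

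Since $f$ vanishes on both spectra, $\Tr[R_p(f)]$ is a polynomial in $t$ of degree at most $p-1$. Its coefficient of $t^{p-1}$ is $-\frac1{p-1}\Lambda_\psi(A,\dots,A)$, where $\psi(a_1,\dots,a_{p-1})$ is the integral of $\partial_1^{p-1}f(\sum t_ja_j)$ over the standard simplex, and
\[
A=UDU^*=ww^*+s\Pi_\ep,\qquad w=e_0\cos\vartheta+\omega\sin\vartheta,
\]
\[
\Pi_\ep=\Pi\cos^2\ep+(X+X^*)\sin\ep\cos\ep+XX^*\sin^2\ep.
\]
In $\Lambda_\psi(A,\dots,A)$, take the coefficient of $s^2$, and then the Taylor coefficient of $\vartheta^2$. The operator $\Pi_\ep$ annihilates $e_0$. So the only products that survive are the $p-1$ cyclic rotations of the one with factors
\[
e_0\omega^*,\ \Pi_\ep,\ \Pi_\ep,\ \omega e_0^*,\ e_0e_0^*,\ \dots,\ e_0e_0^*.
\]
Its value is a polynomial in $\sin^2\ep$, with linear coefficient $\mathsf Q_f(Y,Y)$. At each stage we have taken a coefficient of an algebraic or trigonometric polynomial of bounded degree. In $t$ and $\vartheta$ this costs a constant, and in each of $s$ and $\ep$ it costs $CK^{6/p}$. This proves \eqref{f:Q}.

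\emph{Step 3: the functions.} Let $g\neq0$ be a Schwartz function on $\Reals$ such that $\hat g\geq0$ is even and supported in $1\leq|z|\leq2$. Let $\phi$ be the Schwartz function with $\phi^{(p-1)}=g(8\,\cdot)$. Fix $0\leq\chi_1\in C_c^\infty(1/4,3/4)$ with $\chi_1(1/2)>0$, and $\chi_2\in C_c^\infty(\Reals^3)$ equal to $1$ on the ball of radius $9$. With independent random signs $r_S$, put $f=\sum_Sr_Sf_S$, where
\[
f_S(x,r)=\la^{1-p}\chi_1(r)\,\chi_2\big((x-rc_S)/\rho\big)\,\phi\big(\la\,\theta\cdot(x-rc_S)\big).
\]
At a fixed point, and for $|\al|\leq p+1$, the variables $\la^{p-1-|\al|}r_S\partial^\al f_S$ are independent, symmetric, and bounded. The sum of their variances is at most $CK^3\rho^2/\la=C$. Hence all moments of their sum are bounded. The Sobolev inequality with a large exponent now gives
\begin{equation}\label{f:upper}
\Ex\norm{\nabla^pf}_\infty\leq C_\kappa\la^{1+\kappa}\quad\text{for every }\kappa>0.
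\end{equation}

Put $Y^0_S(b)=\sqrt K\,g\big(K\theta\cdot(b-c_S)\big)\,\omega(b)$. For fixed $\theta$, the functions $t\mapsto\sqrt K\,g(K(t-\theta\cdot c_S))$ form a Bessel system in $L^2(\Reals)$, with frequencies in $K\leq|z|\leq2K$. The segments $\{z\theta:K\leq|z|\leq2K\}$ are $c$-separated for different $\theta$, and $\hat\omega$ is a Schwartz function. So Schur's test gives $\Vert Y^0\Vert\leq C$. Also, $\langle Y_S^0,\omega\rangle=O(K^{-10})$. Let $Y=c(1-\omega\omega^*)Y^0$ be a contraction, and let $Y'_S=r_SY_S$.

After averaging $\mathsf Q_f(Y,Y')$ over the signs, only $f_S$ remains in the $S$th term. Put $z=K\theta\cdot(b-c_S)$ and $z'=K\theta\cdot(b'-c_S)$. At the point occurring in $\Psi_{f_S}(b,b',c_S)$,
\[
\partial_1^{p-1}f_S=\chi_1\big(t_3+\rho(t_1+t_2)\big)\,g\big(8(t_1z+t_2z')\big).
\]
The integrals of $\omega^2$ over the planes $\theta\cdot b=\text{const}$ are Lipschitz in the constant and bounded below at $\theta\cdot c_S$. Moreover, by Fourier inversion,
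\[
\iint g(z)g(z')\,g\big(8(t_1z+t_2z')\big)\,dz\,dz'=(2\pi)^2\int\hat g(y)\,\hat g(8t_1y)\,\hat g(8t_2y)\,dy.
\]
This is nonnegative, and it is positive near $t_1=t_2=1/8$. So the $S$th term is at least $c/K$ in its real part, for large $K$. Summing over the $K^3$ indices and using \eqref{f:Q} and \eqref{f:upper}, we arrive at
\[
cK^2\leq C_\kappa C_0\,K^{12/p}K^{5(1+\kappa)/3}.
\]
For $p>36$ and small $\kappa$, this is false when $K$ is large.
\end{proof}

\end{document}
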